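\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\WFA}{\mathrm{WFA}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Chasing Convex Bodies: The Work Function Algorithm Is\\
Competitive, with Ratio Exponential in the Dimension}
\author{Claude}
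\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The work function algorithm is the standard general-purpose rule for online problems with movement costs. For convex body chasing, a competitive guarantee for it has been available when the requests are lines. We prove that it is competitive for arbitrary convex bodies and convex functions, in every Euclidean dimension and under every tie-breaking rule. We also determine its order of growth: for $d\ge3$, the algorithm that puts weight $\lambda\in(0,1]$ on movement has competitive ratio $2^{\Theta(d)}/\lambda$ in $\R^d$. This includes the classical algorithm, which has $\lambda=1$. The lower bound holds already for nested polytopes. Since the best online ratio is linear in $d$, the work function algorithm is exponentially far from optimal, however its weight is tuned. The upper bound follows from a new inequality that bounds the length of a curve by its diameter and the total amount by which it backtracks. As an application, we obtain the ratio $2^{\Theta(k)}/\lambda$ for requests of dimension $k\ge3$, whatever the dimension of the ambient space.
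\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Many online decisions trade the cost of being in a poor state against the cost of leaving it. Servers must travel to requests \citep{KP95}, searchers must choose when to abandon a path \citep{Burley96}, and data centers pay to switch machines on as demand changes \citep{LWAT13}. Metrical task systems \citep{BLS92} provide a common language for such problems.

One rule is defined for all of them. The \emph{work function algorithm} computes, for each state, the least cost of serving all requests so far and ending in that state. It then chooses a state that minimizes this cost plus the distance from its current position. The rule is optimal among deterministic algorithms for unrestricted task systems on finite metric spaces \citep[see][]{CL98}, and it is $(2k-1)$-competitive for the $k$-server problem \citep{KP95}. With a smaller weight on the distance, it is also competitive for layered graph traversal \citep{Burley96} and for the generalized two-server problem \citep{Sitters14}.

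We study this rule in \emph{convex body chasing}, introduced by \citet{FL93}. A player in $\R^d$ sees convex sets one at a time, must move into each, and pays the distance traveled. More generally, each request is a convex cost function. \citet{BLLS19} gave the first competitive algorithm in all dimensions. \citet{AGTG21} and \citet{Sellke20} reduced the ratio to $O(d)$, which is the optimal order \citep{Christianson26}. The two linear algorithms use the work function as an input, but they move to a Steiner point, which is an average over all directions. Their analysis does not cover the work function algorithm itself.

For that algorithm, \citet{Sitters14} proved a constant ratio for the weighted version when the requests are lines. He named its competitiveness on further task systems as a main direction for research. To our knowledge, no finite bound was known for general convex requests, even in the plane. This leads to our question:
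\emph{Is the work function algorithm competitive for convex requests, and how does its ratio depend on the dimension?}

\medskip
\textbf{Illustrative example.}
Let the player start at $0$ on the real line, and fix $\varepsilon\in(0,\frac12)$ and a horizon $T\ge1/\varepsilon$. In the \emph{persistent} sequence, every request is the function $\varepsilon|y-1|$. In the \emph{alternating} sequence, the first request is $(1+\varepsilon)|y-1|$, and it is followed by $2\varepsilon|y|$ and $2\varepsilon|y-1|$ in turn.

We compare the work function algorithm with two simpler rules. The \emph{Myopic Rule} minimizes the cost of the current period. The \emph{Hindsight Rule} goes to the endpoint of an optimal plan for the requests seen so far. Table~\ref{tab:example} lists the total costs, which are derived in Appendix~\ref{app:example}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & \textbf{Persistent} & \textbf{Alternating}\\
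\midrule
Offline optimum & $1$ & $1+\varepsilon(T-1)$\\
Myopic Rule & $\varepsilon T$ & at most $1+\varepsilon T$\\
Hindsight Rule & at most $2$ & $T$\\
Work function algorithm & at most $3$ & at most $1+\varepsilon T$\\
\bottomrule
\end{tabular}
\caption{\textbf{Three Rules on Two Request Sequences.} Each of the two simpler rules loses an unbounded factor on one of the sequences.}
\label{tab:example}
\end{table}

The work function algorithm moves only when the accumulated evidence pays for the move. On the line, every reversal therefore raises the work function. In higher dimensions the player can circle or spiral without ever reversing, and the difficulty is to charge this motion to the offline optimum.

\subsection{Summary of Results}

We write $\WFA_\lambda$ for the work function algorithm with weight $\lambda\in(0,1]$ on the distance moved. Theorem~\ref{thm:upper} shows that $\WFA_\lambda$ has competitive ratio at most $2^{O(d)}/\lambda$ for convex bodies and convex functions in Euclidean $\R^d$. The bound has no additive term, does not depend on the number of requests, and holds however ties are broken.

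The main tool is Theorem~\ref{thm:length}, an inequality for curves. Suppose that a curve carries a scalar account, and that any retreat against an earlier direction of motion must be matched by a rise in the account. Then the length of the curve is at most $2^{O(d)}$ times the larger of its diameter and the rise in the account. The account is allowed to fall as well as rise. This matters, because in our application it is the value of the work function at the player's position.

Theorem~\ref{thm:lower} shows that the exponential and the factor $1/\lambda$ are both necessary, and that they occur together. For $d\ge3$ there are nested polytopes on which $\WFA_\lambda$ pays at least $2^d/(48\lambda)$ times the optimum. The competitive ratio is thus $2^{\Theta(d)}/\lambda$. We do not determine the base of the exponential.

Section~\ref{sec:applications} draws three consequences. For low-dimensional requests, the ratio depends only on the dimension of the requests, which extends Sitters' theorem beyond lines. Nested requests are as hard for the algorithm as general ones, up to the base of the exponential. Finally, $(0,1]$ is exactly the range of weights that are competitive for convex functions when $d\ge3$.

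Our analysis uses the convexity of the work function, as do \citet{AGTG21} and \citet{Sellke20}. Its geometric part is related to self-contracted curves, which correspond to a constant account. Their length was bounded by \citet{MP91} and \citet{DDDL15} through the mean width of a convex hull. We argue instead that a long curve contains a configuration that does not fit into $\R^d$. A strategy of this kind, with a different configuration, is used for self-contracted curves by \citet{LOZ21}. We discuss further literature with the applications. All proofs are self-contained.

\section{The Model}\label{sec:model}

A player starts at $x_0=0$ in $\R^d$, which carries the Euclidean norm $|\cdot|$. In each period $t=1,\dots,T$, the player observes a request $f_t$ and then chooses a point $x_t$.

\subsection{Requests and Work Functions}

\begin{assumption}[Convex Requests]\label{ass:convex}
Each request $f_t:\R^d\to[0,\infty]$ is convex, lower semicontinuous, and finite at some point.
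\end{assumption}

Convex body chasing is the case in which $f_t$ is zero on a nonempty closed convex set $K_t$ and infinite elsewhere. The player pays
\[
\ALG=\sum_{t=1}^T\big(|x_t-x_{t-1}|+f_t(x_t)\big). \tag{Total Cost}
\]
The \emph{work functions} are defined by $W_0(x)=|x|$ and
\[
W_t(x)=\min_{y\in\R^d}\big\{W_{t-1}(y)+f_t(y)+|x-y|\big\}. \tag{Work Function}
\]
Thus $W_t(x)$ is the least cost of serving the first $t$ requests and then moving to $x$.

\subsection{The Work Function Algorithm}

\begin{definition}[Work Function Algorithm]\label{def:wfa}
A sequence $x_1,\dots,x_T$ is a \emph{run} of $\WFA_\lambda$ if, for every $t$,
\begin{equation}\label{eq:rule}
x_t\in\argmin_{y\in\R^d}\big\{W_{t-1}(y)+f_t(y)+\lambda|y-x_{t-1}|\big\}.
\end{equation}
\end{definition}

For bodies, the rule minimizes $W_{t-1}(y)+\lambda|y-x_{t-1}|$ over $K_t$. The case $\lambda=1$ is the classical algorithm, and the case $\lambda<1$ is usually called the generalized work function algorithm. The latter is often defined by minimizing $W_t(y)+\lambda|y-x_{t-1}|$ over the whole space \citep{Sitters14}. Lemma~\ref{lem:basic} in the appendix shows that the two definitions agree. The limiting case $\lambda=0$ is the Hindsight Rule.

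\subsection{Objective: The Competitive Ratio}

A player who knows all requests in advance pays $\OPT=\min_x W_T(x)$. The \emph{competitive ratio} of $\WFA_\lambda$ on a class of request sequences is the least $R$ such that $\ALG\le R\cdot\OPT$ for every sequence in the class and every run. Our lower bounds can be rescaled, so they also hold if an additive constant is allowed.

\section{The Competitiveness of the Work Function Algorithm}\label{sec:results}

We begin with the upper bound. We have not tried to optimize the constants.

\begin{theorem}[Competitiveness in Every Dimension]\label{thm:upper}
Let $d\ge1$ and $\lambda\in(0,1]$. Under Assumption~\ref{ass:convex}, every run of $\WFA_\lambda$ satisfies
\[
\ALG\;\le\;\frac{2^{88d+92}}{\lambda}\,\OPT .
\]
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.}
The proof is in Appendix~\ref{app:upper}. It tracks a single number in each period, namely $w_t=W_t(x_t)$.

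\begin{enumerate}[leftmargin=*]
\item \textbf{Each move leaves a supporting plane.} If the player arrives at $x_t$ in the direction $e_t$, then $-\lambda e_t$ is a subgradient of $W_t$ at $x_t$. Work functions increase over time, so
\[
w_s-w_t\ge\lambda\ip{e_t}{x_t-x_s}\qquad\text{for all }s\ge t.
\]
Any later retreat against $e_t$ is therefore recorded in $w$.

\item \textbf{The player stays near the optimum.} If $w_t\le\OPT$, the player is within $\OPT$ of the origin. Otherwise the supporting plane shows that the last move did not increase the distance to the optimal endpoint. It follows that the path has diameter at most $4\,\OPT$ and that $w_t\le3\,\OPT$.

\item \textbf{Such a path is short.} Theorem~\ref{thm:length} below bounds its length. The service costs are then bounded by a telescoping sum. \hfill$\diamondsuit$
\end{enumerate}

\subsection{Curves That Pay for Backtracking}

The next definition isolates the property of the player's path that we use.

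\begin{definition}[Backtracking Account]\label{def:account}
Let $L>0$. Let $\gamma:[0,L]\to\R^d$ and $u:[0,L]\to\R$ be continuous, and affine between finitely many common breakpoints, which include $0$ and $L$. Suppose that $|\gamma'|=1$ between breakpoints. We call $u$ a \emph{backtracking account} for $\gamma$ if
\begin{equation}\label{eq:account}
\ip{\gamma'(\tau)}{\gamma(\tau)-\gamma(s)}\;\le\;u(s)-u(\tau)
\end{equation}
whenever $\tau$ is not a breakpoint and $\tau\le s\le L$.
\end{definition}

The left side of \eqref{eq:account} is the derivative in $\tau$ of $\frac12|\gamma(\tau)-\gamma(s)|^2$. With a constant account, the curve never moves away from a point that it visits later.

\begin{theorem}[Length Is Bounded by Diameter and Backtracking]\label{thm:length}
If $u$ is a backtracking account for $\gamma:[0,L]\to\R^d$, then
\[
L\;\le\;\max\Big\{2^{44(d+1)}\diam\gamma([0,L]),\;\;2^{88(d+1)}\big(u(L)-\min u\big)\Big\}.
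\]
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.}
The proof is in Appendix~\ref{app:length}. Call an arc of length $\ell$ \emph{$\delta$-crowded} if its diameter is at most $\delta\ell$ and its account ends at most $\delta^2\ell$ above its minimum. If the theorem fails, the whole curve is $\delta$-crowded for an exponentially small $\delta$.

\begin{enumerate}[leftmargin=*]
\item \textbf{Cutting.} We cut a crowded arc into pieces, working backward from its end. The stopping rule combines distance, length and the account. The changes in the account then telescope, so its oscillations do no harm.

\item \textbf{Descending.} A fixed fraction of the arc is covered by pieces that are $M\delta$-crowded, for an absolute constant $M$. Along each such piece, the distance to its endpoint has small total variation. Repeating the step gives $2d+2$ nested arcs. By averaging, we can choose each of them to lie almost on a sphere around every earlier endpoint.

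\item \textbf{Counting dimensions.} A chord of the intersection of two spheres is orthogonal to the line through their centers. Pairing the endpoints therefore gives $d+1$ almost orthogonal vectors in $\R^d$. The errors decay geometrically along the nesting, so these vectors are linearly independent, which is impossible. \hfill$\diamondsuit$
\end{enumerate}

\subsection{The Exponential Dependence Is Necessary}

Our lower bound applies even if the weight changes from period to period.

\begin{theorem}[Exponential Lower Bound]\label{thm:lower}
Let $d\ge3$ and $\lambda\in(0,1]$. There are polytopes $K_1\supseteq\dots\supseteq K_T$ in $\R^d$, with $\OPT>0$, on which $\WFA_\lambda$ has a unique run, and this run satisfies
\[
\ALG\;\ge\;\frac{2^d}{48\lambda}\,\OPT .
\]
The run is unchanged if period $t$ uses an arbitrary weight $\lambda_t\in[0,\lambda]$ in \eqref{eq:rule}.
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.}
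The proof is in Appendix~\ref{app:lower}. We lead the player along a thin helix that advances slowly away from the origin. Each request is the convex hull of the remaining points. The helix turns at widely separated frequencies in about $d/2$ coordinate planes; such curves go back to \citet{vNS41}. Its speed doubles from each plane to the next.

At any given time lag, only one plane backtracks appreciably, and the slower planes make up for it almost entirely. The relative deficit is of order $2^{-d}$. The work function grows in the direction of advance, so an advance at a rate of order $\lambda2^{-d}$ covers this deficit. The player then follows every turn, while the offline player takes the straight line. \hfill$\diamondsuit$

\section{Applications}\label{sec:applications}

We now apply these bounds to three settings that have their own literature.

\subsection{Lines and Low-Dimensional Requests}

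Line chasing goes back to \citet{FL93}. \citet{Sitters14} treats it with the generalized work function algorithm, and \citet{BBCCJK19} give a specialized algorithm with ratio $3$ in every dimension. For requests of dimension $k$, \citet{AGG20} obtain the ratio $O(k)$ by moving the instance into a space of dimension $2k+1$. Their reduction preserves the runs of the work function algorithm, so the algorithm needs no modification to benefit from it.

\begin{corollary}[Low-Dimensional Requests]\label{cor:flat}
Let $\lambda\in(0,1]$. For closed convex sets of affine dimension at most $k$ in $\R^d$, the competitive ratio of $\WFA_\lambda$ is at most $2^{176k+180}/\lambda$, for every $d$. If $3\le k\le d$, it is at least $2^k/(48\lambda)$.
\end{corollary}

The proof is in Appendix~\ref{app:corollaries}. The case $k=1$ covers lines, rays and segments, and it includes the classical weight $\lambda=1$.

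\subsection{Nested Requests}

Nested bodies were shown to be chaseable before general ones \citep{BBEKU20}, and they admit the ratio $O(\sqrt{d\log d})$ \citep{BKLLS20}. By the lower bound of \citet{Christianson26}, they are strictly easier than general bodies for the best online algorithm.

For the work function algorithm, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the order $2^{\Theta(d)}/\lambda$ for nested bodies, general bodies and functions alike. In a nested instance the work function equals $|y|$ on the current body. The exponential loss thus arises even when the work function is as simple as possible. It comes from the way the algorithm selects a point.

\subsection{Tuning the Weight on Movement}

For layered graph traversal, \citet{Burley96} lets the weight depend on the size of the requests. One might hope that a weight depending on $d$, or on the history, would give a polynomial ratio for convex requests. The last sentence of Theorem~\ref{thm:lower}, with $\lambda=1$, rules this out for all weights in $[0,1]$. For convex functions, a fixed weight outside $(0,1]$ gives no finite ratio at all.

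\begin{corollary}[The Competitive Weights]\label{cor:weights}
Let $d\ge3$ and $\lambda\ge0$. The rule \eqref{eq:rule} has a finite competitive ratio on the requests of Assumption~\ref{ass:convex} if and only if $0<\lambda\le1$.
\end{corollary}

The proof is in Appendix~\ref{app:corollaries}.

\section{Outlook}

Two questions remain. The first is the base of the exponential, which our bounds place between $2$ and $2^{88}$. The upper bound loses large constants at every level of the nesting, and we expect the truth to lie much closer to the lower end.

The second is the role of the norm. The algorithm of \citet{Sellke20} is competitive in every finite-dimensional normed space. The supporting planes in our argument exist in that generality too. However, we use the inner product to keep the player near the optimum and to read \eqref{eq:account} as a statement about distances. Our results therefore cover only Euclidean spaces. It would be interesting to know for which other norms the classical weight $\lambda=1$ is competitive.

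\newpage
\appendix

\section{Additional Results}

\subsection{Basic Properties of the Algorithm}

The following facts are standard. We prove them for completeness. Throughout, $F_t=W_{t-1}+f_t$.

\begin{lemma}[Work Functions and Runs]\label{lem:basic}
Under Assumption~\ref{ass:convex}, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each $W_t$ is finite, convex and $1$-Lipschitz, and $W_t\ge W_{t-1}\ge|\cdot|$. The minima that define $W_t$, $x_t$ and $\OPT$ are attained.
\item If $\lambda\in(0,1]$ and $x_t$ satisfies \eqref{eq:rule}, then $W_t(x_t)=F_t(x_t)$, and $x_t$ minimizes $W_t+\lambda|\cdot-x_{t-1}|$.
\item If $\lambda\in(0,1)$, every minimizer of $W_t+\lambda|\cdot-x_{t-1}|$ satisfies \eqref{eq:rule}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use induction on $t$. The function $F_t$ is convex, lower semicontinuous, somewhere finite and at least $|\cdot|$. Hence the minima that define $W_t$ and $x_t$ are finite and attained. The function $W_t$ is a partial minimum of a jointly convex function, so it is convex. It is a minimum of $1$-Lipschitz functions, so it is $1$-Lipschitz. Since $f_t\ge0$ and $W_{t-1}$ is $1$-Lipschitz, we have $W_t\ge W_{t-1}$. Finally, $W_T$ is continuous and at least $|\cdot|$, so it attains its minimum.

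For (b) and (c), take any $x$ and choose $y$ with $W_t(x)=F_t(y)+|x-y|$. By the triangle inequality and \eqref{eq:rule},
\begin{align*}
W_t(x)+\lambda|x-x_{t-1}|
&\ge F_t(y)+\lambda|y-x_{t-1}|+(1-\lambda)|x-y|\\
&\ge F_t(x_t)+\lambda|x_t-x_{t-1}|+(1-\lambda)|x-y| .
\end{align*}
The case $x=x_t$, together with $W_t\le F_t$, gives $W_t(x_t)=F_t(x_t)$. The display then shows that $x_t$ is a minimizer. If $\lambda<1$ and $x$ is also a minimizer, the display forces $y=x$ and equality throughout. Thus $x$ satisfies \eqref{eq:rule}.
\end{proof}

\subsection{Calculations for the Illustrative Example}\label{app:example}

In both sequences, the objective of each rule is strictly decreasing on $(-\infty,0]$ and strictly increasing on $[1,\infty)$. All three rules therefore stay in $[0,1]$. If $F_t$ is affine on $[0,1]$ with slope in $[-1,1]$, then convexity gives $W_t=F_t$ on $[0,1]$.

\smallskip
\textbf{The persistent sequence.} On $[0,1]$, the function $F_t$ has slope $1-\varepsilon t$ as long as $\varepsilon(t-1)\le2$, and slope $-1-\varepsilon$ afterwards. The rule \eqref{eq:rule} with $\lambda\in\{0,1\}$ thus stays at $0$ while $\varepsilon t<1+\lambda$, and is at $1$ once $\varepsilon t>1+\lambda$. It pays at most $1+\lambda$ for service and at most $1$ for movement. The Myopic Rule never moves and pays $\varepsilon T$. The optimum is $W_T(1)=1$.

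\smallskip
\textbf{The alternating sequence.} On $[0,1]$, the function $F_t$ has slope $-\varepsilon$ for odd $t$ and slope $\varepsilon$ for even $t$. Its minimum is $1+\varepsilon(t-1)$. The Hindsight Rule crosses the interval in every period and pays $T$. The Myopic Rule moves to $1$ and stays there, paying $1+2\varepsilon\lfloor T/2\rfloor$. The algorithm $\WFA_1$ stays at $0$ and pays $1+\varepsilon+2\varepsilon\lfloor(T-1)/2\rfloor$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We use Theorem~\ref{thm:length}, which is proved independently in Appendix~\ref{app:length}.

\begin{proof}
Fix a run. Write $w_t=W_t(x_t)$, so that $w_0=0$, and let $L=\sum_{t=1}^T|x_t-x_{t-1}|$.

\medskip
\noindent\textbf{Step 1: Supporting Planes.}
By Lemma~\ref{lem:basic}, the point $x_t$ minimizes the sum of the two finite convex functions $W_t$ and $\lambda|\cdot-x_{t-1}|$. Hence $|\cdot-x_{t-1}|$ has a subgradient $e_t$ at $x_t$ such that $-\lambda e_t$ is a subgradient of $W_t$ at $x_t$. If $x_t\ne x_{t-1}$, then necessarily $e_t=(x_t-x_{t-1})/|x_t-x_{t-1}|$. Put $e_0=0$. Since the work functions are nonnegative and increase with time,
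\begin{equation}\label{eq:plane}
W_s(y)\;\ge\;w_t+\lambda\ip{e_t}{x_t-y}
\qquad\text{for all }0\le t\le s\le T\text{ and }y\in\R^d.
\end{equation}

\noindent\textbf{Step 2: The Player Stays Near the Optimum.}
Let $y^*$ minimize $W_T$. Then $|y^*|\le W_T(y^*)=\OPT$. We show by induction that $|x_t-y^*|\le2\,\OPT$. This holds for $t=0$, and it is inherited from $t-1$ if the player does not move.

Suppose that the player moves in period $t$. If $w_t\le\OPT$, then $|x_t|\le w_t\le\OPT$, and the claim follows. If $w_t>\OPT$, then \eqref{eq:plane} with $s=T$ and $y=y^*$ gives $\ip{e_t}{y^*-x_t}>0$. Therefore
\[
|y^*-x_{t-1}|^2=|y^*-x_t|^2+2\ip{x_t-x_{t-1}}{y^*-x_t}+|x_t-x_{t-1}|^2\ge|y^*-x_t|^2,
\]
which completes the induction. Moreover, $w_t\le W_T(x_t)\le\OPT+|x_t-y^*|$. We conclude that
\begin{equation}\label{eq:local}
\diam\{x_0,\dots,x_T\}\le4\,\OPT
\qquad\text{and}\qquad
0\le w_t\le3\,\OPT\quad\text{for all }t .
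\end{equation}

\noindent\textbf{Step 3: A Backtracking Account.}
Assume that $L>0$. Let $t_1<\dots<t_n$ be the periods in which the player moves, and let $t_0=0$. Put
\[
y_i=x_{t_i},\qquad u_i=w_{t_i}/\lambda,\qquad \theta_i=e_{t_i}.
\]
For $i\ge1$, the vector $\theta_i$ is the unit vector in the direction of $y_i-y_{i-1}$. By \eqref{eq:plane},
\begin{equation}\label{eq:vertices}
\ip{\theta_i}{y_i-y_k}\le u_k-u_i\qquad\text{for }0\le i\le k\le n .
\end{equation}

Let $\gamma:[0,L]\to\R^d$ be the polygon through $y_0,\dots,y_n$, parametrized by arc length. Let $\tau_i$ be the parameter of its $i$-th vertex. Let $u$ interpolate the values $u(\tau_i)=u_i$ linearly. Applied to consecutive vertices, \eqref{eq:vertices} gives $u_i-u_{i-1}\ge-|y_i-y_{i-1}|$. Thus $u'\ge-1$ on every segment.

We check \eqref{eq:account} for $\tau\in(\tau_{i-1},\tau_i)$, where $\gamma'(\tau)=\theta_i$. If $\tau\le s\le\tau_i$, then
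\begin{equation}\label{eq:segment}
\ip{\theta_i}{\gamma(\tau)-\gamma(s)}=-(s-\tau)\le u(s)-u(\tau).
\end{equation}
If $s>\tau_i$, the pair $(\gamma(s),u(s))$ is a convex combination of pairs $(y_k,u_k)$ with $k\ge i$. So \eqref{eq:vertices} gives $\ip{\theta_i}{y_i-\gamma(s)}\le u(s)-u_i$. Adding the case $s=\tau_i$ of \eqref{eq:segment} yields \eqref{eq:account}.

Theorem~\ref{thm:length} and \eqref{eq:local} now give
\[
L\;\le\;4\cdot2^{88(d+1)}\,\OPT/\lambda .
\]
This bound is trivial if $L=0$.

\medskip
\noindent\textbf{Step 4: Service Costs.}
By Lemma~\ref{lem:basic},
\[
f_t(x_t)=w_t-W_{t-1}(x_t)\le w_t-w_{t-1}+|x_t-x_{t-1}| .
\]
Summing over $t$ shows that the service costs total at most $w_T+L$. Hence
\[
\ALG\;\le\;2L+3\,\OPT\;\le\;2^{88d+92}\,\OPT/\lambda .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}\label{app:length}

Fix $\gamma$ and $u$ as in Definition~\ref{def:account}. An \emph{interval} means a closed subinterval of $[0,L]$ of positive length. We write $|I|$ for its length and $\avg_I g=|I|^{-1}\int_I g$. The distance from $\gamma(\tau)$ to a fixed point is a $1$-Lipschitz function of $\tau$, so it is the integral of its derivative, which exists almost everywhere.

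\begin{lemma}[Cutting an Interval]\label{lem:cut}
Let $I$ be an interval and $0<\varepsilon\le1$. Then $I$ can be divided into finitely many consecutive intervals, called pieces, with the following properties. For each piece $[a,b]$, put $r(\tau)=|\gamma(\tau)-\gamma(b)|$.
\begin{enumerate}[label=(\roman*)]
\item We have $r(\tau)\ge\frac{\varepsilon}{2}(b-\tau)$ on $[a,b]$.
\item If the piece is not the leftmost one, then $\varepsilon r(a)\le\varepsilon^2(b-a)+u(b)-u(a)$.
\item If $r(a)<b-a$, then $u(b)-u(\tau)\le\varepsilon r(\tau)$ on $[a,b]$, and $r'\le\varepsilon$ almost everywhere on $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction.}
We construct the pieces from right to left, starting with $b=\max I$. Given the current right endpoint $b>\min I$, define
\[
\phi(\tau)=\varepsilon r(\tau)-\varepsilon^2(b-\tau)-\big(u(b)-u(\tau)\big).
\]
Let $c$ be the larger of $\min I$ and the last breakpoint strictly below $b$. On $[c,b]$ we have $r(\tau)=b-\tau$, so $\phi$ is affine there, and $\phi(b)=0$. There are two cases.
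\begin{itemize}[leftmargin=*]
\item If $\phi(c)<0$, let $a=c$, and call the piece $[a,b]$ \emph{straight}.
\item If $\phi(c)\ge0$, let $a$ be the smallest point of $I$ such that $\phi\ge0$ on $[a,b]$. Then $a\le c$. By continuity, either $a=\min I$ or $\phi(a)=0$.
\end{itemize}
If $a>\min I$, we repeat the construction with $a$ as the right endpoint. Each piece reaches or passes a new breakpoint, or reaches $\min I$, so the construction ends. Every piece other than the leftmost has $\phi(a)\le0$, which is (ii).

\medskip
\noindent\textbf{Step 2: Properties (i) and (iii).}
On a straight piece, $r(\tau)=b-\tau$. Then (i) holds and (iii) is vacuous.

On any other piece, $\phi\ge0$. Together with \eqref{eq:account} for $s=b$, this gives
\begin{equation}\label{eq:ode}
\big(\tfrac12r^2\big)'(\tau)\;\le\;u(b)-u(\tau)\;\le\;\varepsilon r(\tau)-\varepsilon^2(b-\tau).
\end{equation}
The first inequality holds away from breakpoints, and the second holds on all of $[a,b]$.

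Suppose that (i) fails at some $\tau_0$. Equality holds in (i) at $b$, so there is a first point $\tau_1\in(\tau_0,b]$ at which equality holds. On $(\tau_0,\tau_1)$ we have $r(\tau)<\frac\varepsilon2(b-\tau)$. There, \eqref{eq:ode} gives
\[
\Big(\tfrac12r^2-\tfrac18\varepsilon^2(b-\tau)^2\Big)'
\;\le\;-\tfrac12\varepsilon^2(b-\tau)+\tfrac14\varepsilon^2(b-\tau)\;\le\;0 .
\]
But the function in parentheses is negative at $\tau_0$ and zero at $\tau_1$. This contradiction proves (i).

In particular, $r>0$ on $[a,b)$. By \eqref{eq:ode}, we have $u(b)-u(\tau)\le\varepsilon r(\tau)$, and $rr'\le\varepsilon r$ almost everywhere. This proves (iii).
\end{proof}

Call an interval $I=[a,b]$ \emph{$\delta$-crowded} if
\[
\diam\gamma(I)\le\delta|I|
\qquad\text{and}\qquad
u(b)-\min_I u\le\delta^2|I| .
\]
Let $M=2^{22}$.

\begin{lemma}[Descending One Level]\label{lem:descend}
Let $I$ be $\delta$-crowded, where $0<M\delta\le1$, and let $g\ge0$ be integrable on $I$. Then the left half of $I$ contains an $M\delta$-crowded interval $J=[a,b]$ such that, with $r(\tau)=|\gamma(\tau)-\gamma(b)|$,
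\[
\avg_J g\le8\avg_I g,\qquad
\avg_J|r'|\le M\delta,\qquad
r(\tau)\ge\frac{M\delta}{68}(b-\tau)\quad\text{on }J .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $I$ with $\varepsilon=M\delta/34$. Note that $\delta\le\varepsilon\le1/34$. The \emph{chord} of a piece $[a,b]$ is the number $|\gamma(a)-\gamma(b)|$.

\medskip
\noindent\textbf{Step 1: Pieces Are Short.}
Every chord is at most $\delta|I|$. By (i), every piece therefore has length at most
\[
2\delta|I|/\varepsilon=68|I|/M\le|I|/8 .
\]
Discard the leftmost piece and all pieces that are not contained in the left half of $I$. At most one piece straddles the midpoint. So the remaining pieces have total length at least $(\frac12-\frac18-\frac18)|I|=|I|/4$.

\medskip
\noindent\textbf{Step 2: Many Chords Are Small.}
Sum (ii) over all pieces except the leftmost. The values of $u$ telescope to $u(\max I)-u(\tau)$ for some $\tau\in I$, which is at most $\delta^2|I|$. Hence the chords of these pieces sum to at most
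\[
\varepsilon|I|+\delta^2|I|/\varepsilon\le2\varepsilon|I| .
\]
Among these pieces, those whose chord exceeds $16\varepsilon$ times their length thus have total length at most $|I|/8$. Discard them as well. The surviving pieces have total length at least $|I|/8$. Since $g\ge0$, one of them, $J=[a,b]$, satisfies $\avg_Jg\le8\avg_Ig$.

\medskip
\noindent\textbf{Step 3: Properties of $J$.}
We have $r(a)\le16\varepsilon|J|<|J|$, so (iii) applies. From $r'\le\varepsilon$ we obtain $r\le17\varepsilon|J|$ on $J$. Consequently,
\[
\diam\gamma(J)\le34\varepsilon|J|=M\delta|J|,
\qquad
u(b)-\min_Ju\le17\varepsilon^2|J|\le(M\delta)^2|J| .
\]
So $J$ is $M\delta$-crowded. Since $r(b)=0$,
\[
\int_J|r'|=r(a)+2\int_J\max\{r',0\}\le18\varepsilon|J|\le M\delta|J| .
\]
The lower bound on $r$ is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $m=2d+2$, and put $\delta_k=M^{k-m}$ for $0\le k\le m$. Thus $\delta_0=2^{-44(d+1)}$ and $\delta_m=1$. Suppose that the asserted bound fails. Then $I_0=[0,L]$ is $\delta_0$-crowded.

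\medskip
\noindent\textbf{Step 1: Nested Intervals.}
Let $g_0=0$. For $k=1,\dots,m$, apply Lemma~\ref{lem:descend} to $I_{k-1}$, $\delta_{k-1}$ and $g_{k-1}$. It yields a $\delta_k$-crowded interval $I_k=[a_k,b_k]$ in the left half of $I_{k-1}$. Put $p_k=\gamma(b_k)$, and define on $I_k$
\[
r_k(\tau)=|\gamma(\tau)-p_k|,
\qquad
g_k=\frac{|r_k'|}{\delta_k}+\frac{g_{k-1}}{16}.
\]
The lemma gives $\avg_{I_k}g_k\le1+\frac12\avg_{I_{k-1}}g_{k-1}$. Hence $\avg_{I_k}g_k\le2$ for all $k$.

Write $D_k=\delta_k|I_k|$, so that $\diam\gamma(I_k)\le D_k$, and write $q=16/M=2^{-18}$. For $1\le j\le k$ we have $|r_j'|\le16^{k-j}\delta_j\,g_k$ on $I_k$. Therefore
\begin{equation}\label{eq:variation}
\int_{I_k}|r_j'|\;\le\;2\cdot16^{k-j}\delta_j|I_k|\;=\;2q^{k-j}D_k .
\end{equation}

\noindent\textbf{Step 2: A Family of $d+1$ Vectors.}
For odd $k\in\{1,3,\dots,2d+1\}$, let $v_k=p_{k+1}-p_k$. The point $b_{k+1}$ lies in the left half of $I_k$. The lower bound on $r_k$ in Lemma~\ref{lem:descend} thus gives
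\begin{equation}\label{eq:norm}
|v_k|=r_k(b_{k+1})\;\ge\;\frac{\delta_k}{68}\cdot\frac{|I_k|}{2}\;=\;\frac{D_k}{136}\;>\;0 .
\end{equation}

\noindent\textbf{Step 3: The Vectors Are Almost Orthogonal.}
Let $j<k$ be odd, so that $I_k\subseteq I_{j+1}\subseteq I_j$. Expanding the squares gives
\[
2\ip{v_j}{v_k}
=\big[r_j(b_{k+1})^2-r_j(b_k)^2\big]-\big[r_{j+1}(b_{k+1})^2-r_{j+1}(b_k)^2\big].
\]
Both $b_k$ and $b_{k+1}$ lie in $I_k$. Both $p_j$ and $p_{j+1}$ lie in $\gamma(I_j)$, so $r_j\le D_j$ and $r_{j+1}\le D_j$ on $I_k$. Since $(r^2)'=2rr'$, inequality \eqref{eq:variation} yields
\[
|\ip{v_j}{v_k}|
\;\le\;D_j\int_{I_k}\big(|r_j'|+|r_{j+1}'|\big)
\;\le\;4q^{k-j-1}D_jD_k .
\]
By \eqref{eq:norm},
\[
\frac{|\ip{v_j}{v_k}|}{|v_j|\,|v_k|}\;\le\;4\cdot136^2\,q^{k-j-1}.
\]

\noindent\textbf{Step 4: The Contradiction.}
Consider the Gram matrix of the $d+1$ unit vectors $v_k/|v_k|$. Its diagonal entries equal $1$. Distinct odd indices differ by $2,4,\dots$, and each difference occurs at most twice in a row. The absolute values of the off-diagonal entries in any row therefore sum to at most
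\[
8\cdot136^2\,(q+q^3+\cdots)=\frac{147968}{262144}\cdot\frac1{1-q^2}<1 .
\]
The matrix is strictly diagonally dominant, hence invertible. So we have $d+1$ linearly independent vectors in $\R^d$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Let $k=\lfloor(d-1)/2\rfloor\ge1$, and regard $\R\times\mathbb C^k$ as a subspace of $\R^d$ with the real inner product. Put
\[
B=\sum_{j=1}^k4^j\ge2^{d-2},
\qquad
\beta=\frac{4\lambda}{B}\le1 .
\]

\noindent\textbf{Step 1: A Curve That Barely Backtracks.}
For $\omega>0$, let $\omega_j=10^{4j}\omega$, and define $z:\R\to\mathbb C^k$ by
\[
z_j(\tau)=\frac{2^j}{\sqrt B\,\omega_j}\,\exp(\mathrm i\,\omega_j\tau).
\]
Then $|z'|=1$, and $|z|$ equals a constant $\eta$ that is proportional to $1/\omega$. Fix $\omega$ so large that $\eta\le\beta/8$. Write $\sinc y=(\sin y)/y$. For $\sigma>0$, direct computation gives
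\[
\ip{z'(\tau)}{z(\tau+\sigma)-z(\tau)}=\frac{\sigma}{B}\,S(\sigma),
\qquad
S(\sigma)=\sum_{j=1}^k4^j\sinc(\omega_j\sigma).
\]

We claim that $S(\sigma)\ge-\frac43$. If $\omega_k\sigma\le\frac1{10}$, all terms are positive. Otherwise let $J$ be the least index with $\omega_J\sigma>\frac1{10}$, and split the sum into three parts.
\begin{itemize}[leftmargin=*]
\item For $j<J$ we have $\sinc(\omega_j\sigma)\ge0.99$. These terms sum to at least $0.33\,(4^J-4)$.
\item Since $\sinc\ge-1/\pi$, the term $j=J$ is at least $-0.32\cdot4^J$.
\item For $j>J$ we have $|\sinc(\omega_j\sigma)|\le10\cdot10^{-4(j-J)}$. These terms sum to at least
\[
-10\cdot4^J\sum_{i\ge1}(4\cdot10^{-4})^i\;\ge\;-0.005\cdot4^J .
\]
\end{itemize}
In total, $S(\sigma)\ge0.005\cdot4^J-1.32\ge-\frac43$. By the choice of $\beta$,
\begin{equation}\label{eq:helix}
\ip{z'(\tau)}{z(\tau+\sigma)-z(\tau)}\;\ge\;-\frac{\beta\sigma}{3\lambda}.
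\end{equation}

\noindent\textbf{Step 2: The Requests.}
Let $\gamma(\tau)=(1+\beta\tau,\,z(\tau))$ for $0\le\tau\le1/\beta$. This curve is smooth and has constant speed $c=\sqrt{1+\beta^2}\in(1,2)$. Choose $0=\tau_1<\dots<\tau_T=1/\beta$, and put $p_t=\gamma(\tau_t)$. For $t\ge2$, let $e_t$ be the unit vector in the direction of $p_t-p_{t-1}$. If the subdivision is fine enough, then
\begin{equation}\label{eq:mesh}
\Big|e_t-\frac{\gamma'(\tau_t)}{c}\Big|\le\frac\beta8\quad\text{for all }t\ge2,
\qquad\text{and}\qquad
\sum_{t=2}^T|p_t-p_{t-1}|\ge\frac1\beta .
\end{equation}
The second condition can be met because $\gamma$ has length $c/\beta>1/\beta$.

The requests are $K_t=\conv\{p_t,\dots,p_T\}$. A point $y\in K_t$ belongs to all earlier requests, so $W_{t-1}(y)=|y|$. Since $K_T=\{p_T\}$, we have $\OPT=|p_T|\in[2,3]$.

\medskip
\noindent\textbf{Step 3: The Player Follows the Curve.}
Fix $t<s$ and let $\sigma=\tau_s-\tau_t$. The vector $p_s-p_t$ has first coordinate $\beta\sigma$ and norm at most $2\sigma$. The unit vector $p_t/|p_t|$ makes an angle of at most $\arctan\eta$ with the first basis vector, so it is within distance $\eta$ of that vector. Hence
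\begin{equation}\label{eq:radial}
\Big\langle\frac{p_t}{|p_t|},\,p_s-p_t\Big\rangle\;\ge\;\beta\sigma-2\eta\sigma\;\ge\;\tfrac34\beta\sigma .
\end{equation}
For $t\ge2$, inequalities \eqref{eq:helix} and \eqref{eq:mesh} give
\[
\ip{e_t}{p_s-p_t}\;\ge\;\frac1c\Big(\beta^2\sigma-\frac{\beta\sigma}{3\lambda}\Big)-\frac{\beta\sigma}{4}
\;\ge\;-\frac{\beta\sigma}{3\lambda}-\frac{\beta\sigma}{4}.
\]
For any weight $0\le\lambda_t\le\lambda\le1$, it follows that
\begin{equation}\label{eq:foc}
\Big\langle\frac{p_t}{|p_t|}+\lambda_te_t,\;p_s-p_t\Big\rangle
\;\ge\;\Big(\frac34-\frac13-\frac14\Big)\beta\sigma\;>\;0 .
\end{equation}

In period $1$ the player minimizes $(1+\lambda_1)|y|$ over $K_1$. By \eqref{eq:radial} and convexity, the unique minimizer is $p_1$. Now let $t\ge2$ and suppose that $x_{t-1}=p_{t-1}$. The player minimizes the convex function $|y|+\lambda_t|y-p_{t-1}|$ over $K_t$. Its gradient at $p_t$ is $p_t/|p_t|+\lambda_te_t$. By \eqref{eq:foc}, this gradient has a positive inner product with $y-p_t$ for every $y\in K_t\setminus\{p_t\}$. So $p_t$ is the unique minimizer.

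\medskip
\noindent\textbf{Step 4: The Ratio.}
By Step 3 and \eqref{eq:mesh}, we have $\ALG\ge1/\beta$. Therefore
\[
\frac{\ALG}{\OPT}\;\ge\;\frac1{3\beta}\;=\;\frac{B}{12\lambda}\;\ge\;\frac{2^d}{48\lambda}.\qedhere
\]
\end{proof}

\subsection{Proofs of the Corollaries}\label{app:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
For the lower bound, apply Theorem~\ref{thm:lower} in a $k$-dimensional subspace.

For the upper bound we follow the reduction of \citet{AGG20}. Let $A_0=\{0\}$, and let $A_t$ be the affine hull of $K_t$. We define affine isometric embeddings $\varphi_t:A_t\to\R^{2k+1}$, starting from $\varphi_0(0)=0$. The affine hull of $A_{t-1}\cup A_t$ has dimension at most $2k+1$, so $\varphi_{t-1}$ extends to an isometric embedding of it. Let $\varphi_t$ be the restriction of this extension to $A_t$. Then
\[
|\varphi_t(y)-\varphi_{t-1}(y')|=|y-y'|\qquad\text{for all }y\in A_t,\ y'\in A_{t-1}.
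\]

For $y\in K_t$, the value $W_{t-1}(y)$ is the least length of a path $0,y_1,\dots,y_{t-1},y$ with $y_s\in K_s$. The embeddings preserve the lengths of all such paths. They therefore preserve $\OPT$ and the objective in \eqref{eq:rule}. Thus the points $\varphi_t(x_t)$ form a run of $\WFA_\lambda$ on the requests $\varphi_t(K_t)$, with the same cost. Theorem~\ref{thm:upper} in dimension $2k+1$ gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Theorem~\ref{thm:upper} covers $0<\lambda\le1$. By the last sentence of Theorem~\ref{thm:lower}, the weight $0$ has ratio at least $2^d/(48\mu)$ for every $\mu\in(0,1]$, so its ratio is infinite.

For $\lambda>1$, fix a unit vector $v$ and $0<\varepsilon<\lambda-1$, and let $f_t(y)=\varepsilon|y-v|$ for all $t$. The function $W_{t-1}+f_t$ is $(1+\varepsilon)$-Lipschitz, so $x_{t-1}$ is the unique minimizer in \eqref{eq:rule}. The player never moves and pays $\varepsilon T$, while $\OPT\le1$. Since $T$ is arbitrary, the ratio is infinite.
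\end{proof}

\end{document}
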